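\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Normalized solutions without growth conditions]{Normalized solutions of every mass to strongly sublinear Schr\"odinger equations without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
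\[
-\Delta u+\lambda u=g(u)\quad\text{in }\R^N,\ N\ge2,
\]
under the constraint $\int_{\R^N}|u|^2\,dx=\rho^2$, where $g$ is continuous and $g(s)/s\to-\infty$ as $s\to0$. We prove that, if $g$ is odd or $N=2$, then there are infinitely many solutions for every $\rho>0$, with no further assumption on $g$. In particular, its growth at infinity is arbitrary. We also give a condition, involving one exponent at the origin and one at infinity, under which the solutions can be taken radial and $g$ need not be odd. This condition is optimal in the Sobolev-supercritical range: for some odd nonlinearities, all finite-energy solutions of large mass are non-radial.
\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

We are interested in pairs $(u,\lambda)\in H^1(\R^N)\times\R$ that solve
\begin{equation}\label{eq}
-\Delta u+\lambda u=g(u)\quad\text{in }\R^N,\ N\ge2,
\end{equation}
and have a prescribed mass,
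\begin{equation}\label{eq:mass}
\int_{\R^N}|u|^2\,dx=\rho^2,\qquad \rho>0.
\end{equation}
They correspond to standing waves $e^{\mathrm{i}\lambda t}u(x)$ of $\mathrm{i}\partial_t\Psi+\Delta\Psi+g(\Psi)=0$. In this interpretation $g(e^{\mathrm{i}\theta}s)=e^{\mathrm{i}\theta}g(s)$, so that $g$ is odd on the real line. Our subject is the \emph{strongly sublinear} regime,
\begin{equation}\label{eq:S}\tag{S}
g\colon\R\to\R\text{ is continuous and }\lim_{s\to0}\frac{g(s)}{s}=-\infty .
\end{equation}
It contains the logarithmic nonlinearity of \cite{BBM} and its perturbations
\begin{equation}\label{eq:log+p}
g(s)=\alpha s\ln s^2+\mu|s|^{p-2}s,\qquad \alpha>0,\ \mu\in\R,\ p>2,
\end{equation}
as well as terms that behave like $-|s|^{q-2}s$, $1<q<2$, near the origin.

Set $G(s)=\int_0^sg(t)\,dt$ and
\[
J(u)=\frac12\int_{\R^N}|\nabla u|^2\,dx-\int_{\R^N}G(u)\,dx .
\]
Let $\cS$ and $\cD$ be the sets of $u\in H^1(\R^N)$ with $|u|_2=\rho$ and $|u|_2\le\rho$ respectively, where $|\cdot|_p$ is the norm of $L^p$. Let $g_+$ equal $g$ where $g(s)s>0$ and $0$ elsewhere, and let $G_+(s)=\int_0^sg_+(t)\,dt$. Mederski and Schino \cite[Theorem 1.1]{MS} worked under the following hypotheses.
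\begin{itemize}
\item[(g0)] $g$ is continuous and $g(0)=0$.
\item[(g1)] $G_+(s)=o(s^2)$ and $g_+(s)=O(|s|)$ as $s\to0$.
\item[(g2)] $g(s)=O(|s|^{2^*-1})$ as $|s|\to\infty$ if $N\ge3$, where $2^*=2N/(N-2)$; a bound of Trudinger--Moser type holds if $N=2$.
\item[(g3)] $G_+(s)=o(|s|^{2+4/N})$ as $|s|\to\infty$.
\item[(g4)] $G$ is positive somewhere.
\end{itemize}
They proved that, for $\rho$ \emph{sufficiently large}, \eqref{eq}--\eqref{eq:mass} has a radial solution of constant sign that minimizes $J$ on $\cD$. Note that \eqref{eq:S} implies (g0) and (g1).

Under \eqref{eq:S}, the restriction to large masses has since been removed. Zhang and Zhang \cite{ZZ} did so when $g(s)/s$ is increasing for $s>0$. Gallo and Schino \cite{GS}, who treat the fractional Laplacian, did so without monotonicity, under a version of (g0)--(g4). Infinitely many solutions are obtained in \cite[Theorem 1.6]{MS} for odd nonlinearities with an Orlicz structure. In all these results $g_+$ grows at most mass-critically, and the mass has to be small in the critical case. For \eqref{eq:log+p} with $\mu>0$ and $2+4/N<p\le2^*$, Shuai and Yang \cite{SY} found two positive solutions, again only for small $\rho$. We know of no result that gives every mass when $g_+$ is mass-supercritical in the regime \eqref{eq:S}.

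Our main theorem shows that, as far as existence is concerned, (g2), (g3), (g4), and the restriction on $\rho$ can all be dropped at once. We call a solution $(u,\lambda)$ \emph{regular} if $u\in\cC^2(\R^N)\cap H^1(\R^N)\cap L^\infty(\R^N)$ and $G(u)\in L^1(\R^N)$.

\begin{Th}\label{th:main}
Let $g$ satisfy \eqref{eq:S}. If $N\ge3$, assume that $g$ is odd or, more generally, that $G(-s)/G(s)$ is either bounded above or bounded away from zero for small $s>0$. Then, for every $\rho>0$, problem \eqref{eq}--\eqref{eq:mass} has a sequence of regular solutions $(u_n,\lambda_n)$ such that
\[
|u_n|_\infty\to0,\qquad\lambda_n\to-\infty,\qquad J(u_n)\to\infty .
\]
\end{Th}

\begin{Rem}\label{rem:sharp}
(a) Condition \eqref{eq:S} cannot be weakened to $\limsup_{s\to0}g(s)/s\le-M$ for any $M\in\R$, because $g(s)=-Ms$ admits no solution.

(b) The theorem is false for $N=1$. If $g(s)=s\ln s^2$, the first integral $u'^2=u^2(\lambda+1-\ln u^2)$ shows that the only solutions are $\pm\pi^{-1/4}\rho\,e^{-(x-x_0)^2/2}$.

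(c) The solutions are not minimizers, and in this generality there may be no minimizer: $\inf_\cS J=-\infty$ for \eqref{eq:log+p} with $\mu>0$ and $p>2+4/N$. Nor can they be required to have constant sign. For $g(s)=s\ln s^2$ and $N\ge3$, such solutions are Gaussians \cite{dAMS,Vazquez}, for which $|u|_\infty=\pi^{-N/4}\rho$.
\end{Rem}

Next, we ask when the solutions can be taken radial. The answer needs no symmetry of $g$. Let
\[
q_N:=2-\frac{4}{N(N-1)} .
\]

\begin{Th}\label{th:rad}
Let $g$ satisfy \eqref{eq:S}. Assume that there exist $q\in[1,2)$ and $p\in(2,\infty]$ such that
\begin{equation}\label{eq:qp}
\liminf_{s\to0^+}\frac{|G(s)|+|G(-s)|}{s^q}<\infty,\qquad
\limsup_{|s|\to\infty}\frac{|g(s)|}{|s|^{p-1}}<\infty,
\end{equation}
the second condition being void if $p=\infty$, and
\begin{equation}\label{eq:hyp}
\frac1{2-q}+\frac N{p-2}>\frac{N(N-1)}4 .
\end{equation}
Then, for every $\rho>0$, problem \eqref{eq}--\eqref{eq:mass} has a sequence of regular radial solutions $(u_n,\lambda_n)$ such that $\lambda_n\to-\infty$ and $J(u_n)\to\infty$. If $q>q_N$, that is, if \eqref{eq:hyp} holds with $p=\infty$, then they can be chosen so that $|u_n|_\infty\to0$.
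\end{Th}

For instance, \eqref{eq:log+p} admits infinitely many radial solutions of every mass for all $\alpha>0$, $\mu\in\R$, and $p>2$, including $p>2^*$. The first condition in \eqref{eq:qp} always holds with $q=1$, which leads to the following statement.

\begin{Cor}\label{cor}
Let $N\ge3$, let $g$ satisfy \eqref{eq:S}, and let $2<p<p_N:=2+\frac{4N}{N^2-N-4}$. If $\limsup_{|s|\to\infty}g(s)s/|s|^p<\infty$, then \eqref{eq}--\eqref{eq:mass} has a regular radial solution for every $\rho>0$. If $g(s)=O(|s|^{p-1})$ as $|s|\to\infty$, then it has infinitely many.
\end{Cor}

Here $p_N>2+4/(N-1)>2+4/N$, $p_3=8$, and $p_4=4$. Thus, for $N=3$, conditions \eqref{eq:S} and (g2) suffice, whether or not $g$ is odd.

The curve in \eqref{eq:hyp} is optimal for $p>2^*$.

\begin{Th}\label{th:nonex}
Let $N\ge3$, $1<q<2$, $2^*<p<\infty$, and $g(s)=|s|^{p-2}s-|s|^{q-2}s$. If \eqref{eq:hyp} fails, then there exists $\bar\rho>0$ such that, for $\rho>\bar\rho$, problem \eqref{eq}--\eqref{eq:mass} has no distributional solution $(u,\lambda)$ with $\lambda\in\R$ and $u\in H^1(\R^N)\cap L^q(\R^N)\cap L^p(\R^N)$ radial.
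\end{Th}

For every $q\in(1,q_N)$, Theorem \ref{th:nonex} applies if $p$ is large. Hence $q_N$ cannot be lowered in Theorem \ref{th:rad}, and non-radial solutions are unavoidable in Theorem \ref{th:main}.

\begin{Rem}\label{rem:open}
We do not know whether the condition on $G(-s)/G(s)$ can be removed from Theorem \ref{th:main} when $N\ge3$. Our proofs show that a counterexample must satisfy
\[
\int_0\frac{ds}{\sqrt{|G(s)|}}=\int_0\frac{ds}{\sqrt{|G(-s)|}}=\infty
\qquad\text{and}\qquad
\lim_{s\to0^+}\frac{|G(s)|+|G(-s)|}{s^q}=\infty\quad\text{for all }q>q_N.
\]
For such $g$ we still obtain all small masses (Lemma \ref{lem:small}), and all masses in the situation of Corollary \ref{cor}. We also stress that \cite[Theorem 1.1]{MS} covers nonlinearities that do not satisfy \eqref{eq:S}, about which we say nothing.
\end{Rem}

Let us describe the proof. We truncate $g$ and look for solutions of mass $\rho^2$ that stay below the truncation level. This use of local assumptions goes back, for problems without a constraint, to Wang \cite{Wang}. Here the mass is fixed, so a small solution has to spread out. We show that at least one of three mechanisms is always available in the setting of Theorem \ref{th:main}.
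\begin{itemize}
\item If $|G(s)|/s^2$ is far from monotone near $0$, there are solutions of constant sign held below a barrier.
\item If $|G(s)|\ge|s|^q$ with $q<2$ on one side of $0$, solutions of small mass have compact support, as in \cite{PSZ}, and we add up many disjoint copies.
\item Otherwise, we use radial solutions with many nodes.
\end{itemize}
The last case is the main one. The number of nodes determines the size of $\lambda$, and a lower bound on the decay, in the spirit of Kato \cite{Kato}, controls the peak of the solution near the origin.

The last two mechanisms have counterparts for pure powers in bounded domains. Pierotti and Verzini \cite{PV} reach large masses by gluing small solutions, and Soave \cite{Soave} does so in a ball with radial solutions that have many nodes. Upper bounds for the mass of radial solutions in a ball, comparable to Theorem \ref{th:nonex}, appear in \cite{WY}. The idea of producing nodal solutions with a flow that does not increase the number of zeros comes from \cite{CMT,WW}. We use a discrete iteration instead, related to the normalized gradient flow of \cite{BD}.

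The paper is organized as follows. Section \ref{SecA} deals with Lipschitz nonlinearities in a ball, and Section \ref{SecT} with truncated nonlinearities in $\R^N$. Theorems \ref{th:main} and \ref{th:rad} and Corollary \ref{cor} are proved in Section \ref{SecS}, and Theorem \ref{th:nonex} in Section \ref{SecN}.

\section{Solutions to the approximating problem}\label{SecA}

We identify a radial function with its profile, and $B_R$ is the ball of radius $R$ about $0$. For a radial function $u$ that is continuous away from the origin, $\cZ(u)$ is its number of sign changes. This is the supremum of the $j\ge0$ for which there are radii $0<r_0<\dots<r_j$ with $u(r_{i-1})u(r_i)<0$ for $1\le i\le j$. The map $\cZ$ is lower semicontinuous with respect to pointwise convergence.

Let $k\ge0$ and $0=a_0<\dots<a_{k+1}$. A \emph{$k$-chain} is a family $\vp_0,\dots,\vp_k\in\cS$ of non-negative radial Lipschitz functions, with $\vp_i$ supported in $\{a_i\le|x|\le a_{i+1}\}$. We associate with it the map
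\[
\Gamma(t):=\sum_{i=0}^k(-1)^it_i\vp_i,\qquad t\in Q:=\{t\in[0,\infty)^{k+1}:|t|=1\}.
\]
Then $\Gamma(t)\in\cS$ and $\cZ(\Gamma(t))\le k$. On $\partial Q$, the set where some $t_i$ vanishes, $\cZ(\Gamma(t))\le k-1$.

In this section we fix a $k$-chain, $R\ge a_{k+1}$, and a function $f\colon\R\to\R$ with Lipschitz constant $L$ such that $f(0)=0$ and $f(s)s\le0$. Let $X$ be the space of radial functions in $H^1_0(B_R)$, and set
\[
F(s)=\int_0^sf(t)\,dt\le0,\qquad I(u)=\frac12|\nabla u|_2^2-\int_{B_R}F(u)\,dx,\qquad \bar c=\max_QI\circ\Gamma .
\]

\begin{Prop}\label{pr:ball}
There exist $\lambda\in\R$ and $v\in X\cap\cC^2(\overline{B_R})$ such that $-\Delta v+\lambda v=f(v)$ in $B_R$, $|v|_2=\rho$, $I(v)\le\bar c$, and $\cZ(v)=k$. If $k=0$, then $v\ge0$.
\end{Prop}

The proof needs three lemmas. The first is classical.

\begin{Lem}\label{lem:vd}
If $\nu>0$ and $h,w\in X$ satisfy $-\Delta w+\nu w=h$, then $\cZ(w)\le\cZ(h)$. If $h\ge0$, then $w\ge0$.
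\end{Lem}
\begin{proof}
Let $U$ be a component of $\{r\in(0,R):w(r)\ne0\}$. Testing the equation with $w\mathbf 1_U\in X$ gives $\int_{\{|x|\in U\}}hw\,dx>0$. So $h$ has the sign of $w$ at some point of $U$, and both claims follow.
\end{proof}

Let $\cK:=\{u\in X:|u|_2=\rho,\ I(u)\le\bar c\}$, and note that $|\nabla u|_2^2\le2\bar c$ on $\cK$. Fix $K>L$ such that $(K-L)^2\rho^2>2\bar c(K+L)$. For $u\in\cK$ put $h_u:=Ku+f(u)\in X$, which has the same sign as $u$ at every point.

\begin{Lem}\label{lem:T}
For each $u\in\cK$ there is a unique $\nu(u)\in(0,K+L]$ such that $Tu:=(-\Delta+\nu(u))^{-1}h_u$ satisfies $|Tu|_2=\rho$. The maps $\nu$ and $T$ are continuous, $\cZ(Tu)\le\cZ(u)$, and
\begin{equation}\label{eq:descent}
I(Tu)\le I(u)-\frac{K-L}2|Tu-u|_2^2 .
\end{equation}
In particular, $T(\cK)\subset\cK$. Moreover, $T^i(\cK)$ is relatively compact in $\cC^1(\overline{B_R})$ for large $i$.
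\end{Lem}
\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product and $w_\nu=(-\Delta+\nu)^{-1}h_u$ for $\nu\ge0$. By the eigenfunction expansion, $|w_\nu|_2$ is continuous and strictly decreasing in $\nu$, and $|w_\nu|_2\le(K+L)\rho/\nu$. Furthermore,
\[
(K-L)^2\rho^4\le\langle h_u,u\rangle^2=\langle\nabla w_0,\nabla u\rangle^2\le2\bar c\,\langle h_u,w_0\rangle\le2\bar c(K+L)\rho|w_0|_2,
\]
so $|w_0|_2>\rho$. Hence $\nu(u)$ exists and is unique. Uniqueness and boundedness imply the continuity of $\nu$, and thus of $T$. Lemma \ref{lem:vd} gives $\cZ(Tu)\le\cZ(u)$.

The function $w=Tu$ minimizes $v\mapsto\frac12|\nabla v|_2^2+\frac{\nu(u)}2|v|_2^2-\langle h_u,v\rangle$ on $X$. Since $|w|_2=|u|_2$, we get
\[
\frac12|\nabla w|_2^2-\frac12|\nabla u|_2^2\le\langle h_u,w-u\rangle=-\frac K2|w-u|_2^2+\langle f(u),w-u\rangle .
\]
Together with $F(w)-F(u)\ge f(u)(w-u)-\frac L2(w-u)^2$, this proves \eqref{eq:descent}.

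Finally, for $2\le p<\infty$, the map $T$ sends subsets of $\cK$ that are bounded in $L^p$ to bounded subsets of $W^{2,p}$, because $\nu(u)\in[0,K+L]$. A finite bootstrap gives the last claim.
\end{proof}

\begin{Lem}\label{lem:top}
For every $j\ge0$ there exists $t\in Q$ such that $\cZ(T^i\Gamma(t))=k$ for $0\le i\le j$.
\end{Lem}
\begin{proof}
We may assume $k\ge1$. Define $P\colon L^2(B_R)\to\R^k$ by $Pv=\big(\int_{B_R}v|x|^l\,dx\big)_{l=0}^{k-1}$. If $v\in X\setminus\{0\}$ and $\cZ(v)\le k-1$, there is a non-zero polynomial $\pi$ of degree at most $k-1$ with $\pi(|x|)v(x)\ge0$. Therefore
\begin{equation}\label{eq:P}
v\in X\setminus\{0\},\ Pv=0\quad\Longrightarrow\quad\cZ(v)\ge k .
\end{equation}

The map $P\Gamma$ is the restriction of a linear map $\Lambda\colon\R^{k+1}\to\R^k$. By \eqref{eq:P}, the entries of a non-zero vector of $\ker\Lambda$ are all positive or all negative. So $\ker\Lambda$ is a line spanned by a positive vector. Consequently, $\Lambda$ maps the simplex $\{t_i\ge0,\ \sum t_i=1\}$ bijectively onto a simplex of $\R^k$ that contains $0$ in its interior. It follows that $P\Gamma\colon\partial Q\to\R^k\setminus\{0\}$ is not null-homotopic.

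For $u\in\cK$ set
\[
H_s(u)=Ku+sf(u)\quad(0\le s\le1),\qquad H_s(u)=\Big(1-\frac{s-1}{\nu(u)}\Delta\Big)^{-1}h_u\quad(1<s\le2).
\]
The map $H\colon[0,2]\times\cK\to L^2(B_R)$ is continuous, with $H_0(u)=Ku$ and $H_2(u)=\nu(u)Tu$. Moreover, $H_s(u)\ne0$, and $\cZ(H_s(u))\le\cZ(u)$ by Lemma \ref{lem:vd}. In view of \eqref{eq:P}, the restrictions of $PT^i\Gamma$ and $PT^{i+1}\Gamma$ to $\partial Q$ are homotopic in $\R^k\setminus\{0\}$ for every $i$.

Thus $PT^j\Gamma|_{\partial Q}$ is not null-homotopic, and $PT^j\Gamma(t)=0$ for some $t\in Q$. Then $k\le\cZ(T^j\Gamma(t))\le\dots\le\cZ(\Gamma(t))\le k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ball}]
Apply Lemma \ref{lem:top} with $2j$ in place of $j$. By \eqref{eq:descent} and $I\ge0$, there is $i\in[j,2j)$ such that $v_j:=T^i\Gamma(t)$ satisfies
\[
\cZ(v_j)=k,\qquad |Tv_j-v_j|_2^2\le\frac{2\bar c}{(K-L)j}.
\]
Along a subsequence, $v_j$ and $Tv_j$ converge in $\cC^1(\overline{B_R})$ to the same $v\in\cK$, and $\nu(v_j)\to\nu$. Hence $-\Delta v+(\nu-K)v=f(v)$, and $v\in\cC^2(\overline{B_R})$.

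As $f$ is Lipschitz and $v\ne0$, uniqueness for the radial initial value problem shows that $v(0)\ne0$ and that the zeros of $v$ in $(0,R]$ are simple. The $\cC^1$ convergence then gives $\cZ(v)=k$. If $k=0$, then $v_j\ge0$ by Lemma \ref{lem:vd}, so $v\ge0$.
\end{proof}

\section{Solutions to the truncated problem and related estimates}\label{SecT}

For $s\ne0$ write
\[
V(s):=-\frac{g(s)}s,\qquad m(s):=-\frac{2G(s)}{s^2}=\frac2{s^2}\int_0^sV(t)t\,dt .
\]
We call $g$ \emph{admissible} if it satisfies \eqref{eq:S}, $V>0$, and $V$ is constant on $[M,\infty)$ and on $(-\infty,-M]$ for some $M>0$. In this case $G\le0$, and $|G|$ increases with $|s|$ on each half-line.

For a radial solution $(u,\lambda)$ of \eqref{eq}, define
\begin{equation}\label{eq:E}
E(r):=\frac12u'(r)^2+G(u(r))-\frac\lambda2u(r)^2,\qquad\text{so that}\qquad E'(r)=-\frac{N-1}ru'(r)^2 .
\end{equation}
We shall also use the radial lemma of Strauss \cite{Strauss}: $r^{N-1}u(r)^2\le C_N|u|_2|\nabla u|_2$ for radial $u\in H^1(\R^N)$.

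\begin{Lem}\label{lem:E}
Let $g$ be continuous and let $(u,\lambda)$ be a regular radial solution of \eqref{eq}--\eqref{eq:mass}. Then $E\ge0$ and
\begin{equation}\label{eq:Poho}
J(u)=\frac1N|\nabla u|_2^2-\frac\lambda2\rho^2 .
\end{equation}
If $g$ is admissible, then $\lambda=-\omega^2$ for some $\omega>0$, and $|\nabla u|_2^2\le\omega^2\rho^2\le2J(u)$.
\end{Lem}
\begin{proof}
The function $E$ is non-increasing and $r^{N-1}E$ is integrable. Hence $E\ge0$, and $r^NE\to0$ along a sequence $r\to\infty$. Integrating $(r^NE)'=r^{N-1}(NE-(N-1)u'^2)$ gives \eqref{eq:Poho}.

If $g$ is admissible, then $(r^{N-1}uu')'\ge r^{N-1}(u'^2+\lambda u^2)$. Since $r^{N-1}uu'$ is integrable, it tends to $0$ along a sequence, so $|\nabla u|_2^2\le-\lambda\rho^2$. The last inequality follows from \eqref{eq:Poho}.
\end{proof}

\begin{Prop}\label{pr:trunc}
Let $g$ be admissible and let a $k$-chain be given. Then \eqref{eq}--\eqref{eq:mass} has a regular radial solution $(u,-\omega^2)$ with $\cZ(u)=k$ and $\omega^2\rho^2\le2\max_QJ\circ\Gamma$. If $k=0$, then $u\ge0$.
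\end{Prop}
\begin{proof}
The function $\min\{V,n\}$, with the value $n$ at $0$, is continuous. Choose Lipschitz functions $V_n\ge0$, constant on $[M,\infty)$ and on $(-\infty,-M]$, such that $|V_n-\min\{V,n\}|\le1/n$. Then $f_n(s):=-V_n(s)s$ is Lipschitz, $f_n\to g$ locally uniformly, and $|f_n(s)|\le C(1+|s|)$ uniformly in $n$. Moreover,
\begin{equation}\label{eq:Vn}
\text{for each $A>0$ there is $s_A>0$ such that $V_n\ge A$ on $[-s_A,s_A]$ for large $n$.}
\end{equation}

Let $F_n$ be the primitive of $f_n$ that vanishes at $0$. Let $(u_n,\lambda_n)$ be given by Proposition \ref{pr:ball} with $f=f_n$ and $R=n$, and extend $u_n$ by zero. Since $F_n\to G$ locally uniformly,
\begin{equation}\label{eq:In}
\limsup_n\Big(\frac12|\nabla u_n|_2^2+\int_{\R^N}|F_n(u_n)|\,dx\Big)\le\max_QJ\circ\Gamma .
\end{equation}
The radial lemma gives $|u_n(r)|\le Cr^{-(N-1)/2}$. By \eqref{eq:Vn} and \eqref{eq:In}, for each $A$ there is $R_A$ such that $\int_{|x|>R_A}u_n^2\,dx\le C/A$ for large $n$. So, along a subsequence, $u_n\to u$ weakly in $H^1$, strongly in $L^2$, and a.e. Thus $u\in\cS$. By Fatou's lemma, $G(u)\in L^1(\R^N)$ and $J(u)\le\max_QJ\circ\Gamma$.

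Testing the equation with a fixed $\psi\in\cC_0^\infty(\R^N)$ such that $\int u\psi\,dx\neq0$, we see that $\lambda_n$ converges to some $\lambda$. Hence $|\Delta u_n|\le C(1+|u_n|)$ in $B_n$, and interior estimates give $u_n\to u$ in $\cC^1_{\rm loc}(\R^N)$. The pair $(u,\lambda)$ solves \eqref{eq}. As $u$ is radial and $\Delta u$ is continuous, $u\in\cC^2(\R^N)$. So the solution is regular, and Lemma \ref{lem:E} gives the bound on $\omega$.

Clearly $\cZ(u)\le k$, and $u\ge0$ if $k=0$. In each of the $k+1$ nodal domains of $u_n$, take a maximum point of $|u_n|$. There $u_n\Delta u_n\le0$, that is, $V_n(u_n)\le-\lambda_n$. By \eqref{eq:Vn}, $|u_n|$ is bounded away from zero at these points, uniformly in $n$. By the radial lemma, they stay in a bounded set. Passing to the limit, we obtain $\cZ(u)\ge k$.
\end{proof}

\begin{Lem}\label{lem:upper}
Let $g$ be admissible, $k\ge0$, and $R>0$. Then \eqref{eq}--\eqref{eq:mass} has a regular radial solution $(u,-\omega^2)$ with $\cZ(u)=k$, non-negative if $k=0$, such that
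\[
\omega^2\le C_N\frac{(k+1)^2}{R^2}+\frac2{\rho^2}\sup\Big\{\int_{B_R}|G(v)|\,dx:v\in\cS\Big\}.
\]
\end{Lem}
\begin{proof}
Let $\ell=R/(k+1)$, and let $\vp_i\in\cS$ be a positive multiple of $\operatorname{dist}\big(|x|,\R\setminus[i\ell,(i+1)\ell]\big)$. The middle half of the annulus $\{i\ell\le|x|\le(i+1)\ell\}$ contains a fraction of its volume that is bounded below in terms of $N$. Hence $|\nabla\vp_i|_2^2\le C_N\rho^2/\ell^2$, and Proposition \ref{pr:trunc} applies.
\end{proof}

The next two lemmas bound the amplitude of a radial solution in terms of its mass.

\begin{Lem}\label{lem:amp}
Let $g$ be admissible and let $(u,-\omega^2)$ be a regular radial solution of \eqref{eq}--\eqref{eq:mass} with $\cZ(u)=k<\infty$. Then $u$ takes non-zero values $s_0,\dots,s_k$ of alternating signs such that
\[
\max_i|s_i|=|u|_\infty,\qquad m(s_i)\le\omega^2,\qquad\sum_{i=0}^k(i+1)^{N-1}s_i^2\le C_N\rho^2\omega^N .
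\]
\end{Lem}
\begin{proof}
Choose $0=z_0<z_1<\dots<z_{k+1}=\infty$ such that, on the intervals $[z_i,z_{i+1})$, $u$ is alternately non-negative and non-positive, and not identically zero. Let $r_i$ be a maximum point of $|u|$ in $[z_i,z_{i+1})$, and set $s_i=u(r_i)$. Then $u'(r_i)=0$, so $E(r_i)\ge0$ reads $m(s_i)\le\omega^2$.

For $r_i\le r<z_{i+1}$ we have $G(s_i)\le G(u(r))$ and $E(r)\le E(r_i)$, whence $|u'(r)|\le\omega|s_i|$. It follows that $z_{i+1}\ge r_i+1/\omega$, so $r_i\ge i/\omega$. It also follows that $|u|\ge|s_i|/2$ on $[r_i,r_i+1/(2\omega)]$. Integrating $u^2$ over these disjoint annuli proves the last inequality.
\end{proof}

\begin{Lem}\label{lem:peak}
For every $\beta\in(N-1,N)$ there exist $\theta\in(0,1/4)$ and $C>0$, depending only on $N$ and $\beta$, with the following property. Let $g$ be admissible, let $(u,-\omega^2)$ be a regular radial solution of \eqref{eq}--\eqref{eq:mass}, and let $b>0$ satisfy
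\begin{equation}\label{eq:theta}
2|G(s)|\le\theta\omega^2(s^2+b^2)\quad\text{for all }s\in\R .
\end{equation}
Then
\[
|u|_\infty\le C\max\big\{b,\ b^{1-\beta/N}(\rho^2\omega^N)^{\beta/(2N)}\big\}.
\]
\end{Lem}
\begin{proof}
Replacing $u$ with $u(\cdot/\omega)$ and $g$ with $g/\omega^2$, we may assume $\omega=1$. Let $d=N-1$, choose $\theta\in(0,1/4)$ with $d(1+\theta)/(1-2\theta)\le\beta$, and put $r_0=N/\theta$ and $A=|u|_\infty$. We may assume $A\ge C_0b$, where $C_0\ge2$ is fixed below. All constants depend only on $N$ and $\beta$. Define
\[
W:=\frac12(u'^2+u^2+b^2),\qquad\widehat E:=E+\frac{b^2}2=W+G(u).
\]
By \eqref{eq:theta}, $(1-\theta)W\le\widehat E\le W$.

We first show that $\widehat E(r_0)\ge cA^2$. Since $\widehat E$ is non-increasing,
\[
\frac38A^2\le\widehat E(0)\le\frac12\big(u(0)^2+b^2\big).
\]
Hence $|u(0)|\ge A/2$ and $u'^2\le\frac83\widehat E(0)\le4A^2$. So $|u(1/8)|\ge A/4$ and $\widehat E(1/8)\ge cA^2$. The claim now follows from $\widehat E'=-du'^2/r\ge-3d\widehat E/r$.

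Next, let $Y:=\widehat E+d\,uu'/(2r)$. For $r\ge r_0$ we have $(1-2\theta)W\le Y\le(1+\theta)W$. Using the equation and $g(u)u\le0$, we obtain for such $r$
\[
Y'=-\frac d{2r}\big(u'^2+u^2+g(u)u\big)-\frac{dN}{2r^2}uu'\ge-\frac{d(1+\theta)}rW\ge-\frac\beta rY .
\]
Thus $r^\beta Y$ is non-decreasing on $[r_0,\infty)$, and $W(r)\ge c_1A^2r^{-\beta}$ there.

Put $R=(c_1A^2/b^2)^{1/\beta}$, and fix $C_0$ so large that $R\ge2r_0$. On $[R/2,R]$ we have $W\ge b^2$, that is, $u'^2+u^2\ge b^2$. By Lemma \ref{lem:E},
\[
2\rho^2\ge|\nabla u|_2^2+|u|_2^2\ge cb^2R^N\ge c'b^2(A/b)^{2N/\beta},
\]
which is the desired estimate.
\end{proof}

\section{Solutions to \eqref{eq}}\label{SecS}

In this section $g$ satisfies \eqref{eq:S}. Fix $\delta>0$ such that $V(s)>0$ for $0<|s|\le\delta$. In this range $m$ is positive and continuous, and $m(s)\to\infty$ as $s\to0$. For $M>0$ define
\[
g^M(s):=g(s)\quad\text{if }|s|\le M,\qquad g^M(s):=-V(\pm M)s\quad\text{if }\pm s>M .
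\]
This function is admissible if $M\le\delta$. A regular solution for $g^M$ with $|u|_\infty\le M$ is a regular solution for $g$. Replacing $g$ with $-g(-\,\cdot)$ and $u$ with $-u$ exchanges the roles of the two half-lines.

\begin{Lem}\label{lem:small}
For every sufficiently small $\rho$, problem \eqref{eq}--\eqref{eq:mass} has a regular radial solution with $0\le u\le C\rho^{4/(N+4)}$, where $C$ does not depend on $\rho$. If $\int_0^\delta|G(s)|^{-1/2}\,ds<\infty$, then $u$ has compact support.
\end{Lem}
\begin{proof}
The primitive of $g^\delta$ is bounded in absolute value by $C(|s|+s^2)$. Apply Lemma \ref{lem:upper} to $g^\delta$ with $k=0$, $\rho\le1$, and $R=\rho^{2/(N+4)}$. We get $u\ge0$ and
\[
\omega^2\le C\big(R^{-2}+R^{N/2}/\rho+1\big)\le C\rho^{-4/(N+4)} .
\]
By Lemma \ref{lem:amp}, $|u|_\infty^2\le C\rho^2\omega^N\le C\rho^{8/(N+4)}$, which is less than $\delta^2$ for small $\rho$.

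Now assume that $\ell:=\int_0^\delta|G(s)|^{-1/2}\,ds<\infty$. Since $u(r)\to0$ and $E\ge0$, there is $R_1$ such that
\[
u'^2\ge2|G(u)|-\omega^2u^2\ge|G(u)|\quad\text{on }[R_1,\infty).
\]
So, on any interval in $[R_1,\infty)$ where $u>0$, the function $u$ is strictly monotone, and the length of the interval is at most $\ell$. If $u(r)>0$ for some $r>R_1+\ell$, then $u$ vanishes at both ends of the component of $\{u>0\}$ that contains $r$. This contradicts monotonicity.
\end{proof}

\begin{Lem}\label{lem:flat}
Assume that $\sup\{m(t)/m(s):0<s\le t\le\delta\}=\infty$. Then, for every $\rho>0$, problem \eqref{eq}--\eqref{eq:mass} has regular radial solutions $u_n\ge0$ with $|u_n|_\infty\to0$.
\end{Lem}
\begin{proof}
Take $0<s_n<t_n\le\delta$ with $1<m(t_n)/m(s_n)\to\infty$. As $m$ is bounded away from zero on $(0,\delta]$, we have $m(t_n)\to\infty$ and $t_n\to0$. By Cauchy's mean value theorem, there is $\tau_n\in(s_n,t_n)$ such that
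\[
V(\tau_n)=\frac{m(t_n)t_n^2-m(s_n)s_n^2}{t_n^2-s_n^2}\ge m(t_n).
\]
Let $\vp_0(x)=s_n\max\{1-|x|/R_n,0\}$, with $R_n$ chosen so that $\vp_0\in\cS$. Then $s_n^2R_n^N=C_N\rho^2$, so $R_n\to\infty$ and
\[
J(\vp_0)\le C\rho^2R_n^{-2}+|G(s_n)||B_{R_n}|\le C\rho^2m(s_n).
\]
Proposition \ref{pr:trunc}, applied to $g^{\tau_n}$ and $k=0$, gives a solution $u_n\ge0$ with $\omega_n^2\le Cm(s_n)<V(\tau_n)$ for large $n$. If $\max u_n>\tau_n$, then $\Delta u_n=(V(\tau_n)-\omega_n^2)u_n>0$ at a maximum point, which is impossible. Hence $u_n\le\tau_n\to0$.
\end{proof}

If Lemma \ref{lem:flat} applies neither to $g$ nor to $-g(-\,\cdot)$, there is $D\ge1$ such that
\begin{equation}\label{eq:mono}
m(t)\le Dm(s)\quad\text{whenever }st>0\text{ and }|s|\le|t|\le\delta .
\end{equation}

\begin{Lem}\label{lem:nodes}
Assume \eqref{eq:qp}, \eqref{eq:hyp}, and \eqref{eq:mono}. Then, for every $\rho>0$, problem \eqref{eq}--\eqref{eq:mass} has regular radial solutions $(u_n,\lambda_n)$ with $\lambda_n\to-\infty$. If $p=\infty$, then also $|u_n|_\infty\to0$.
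\end{Lem}
\begin{proof}
Put $\overline m(a)=\max\{m(a),m(-a)\}$ for $0<a\le\delta$. By \eqref{eq:qp}, there are $C_1>0$ and $b_n\to0^+$ such that
\[
\overline m(b_n)\le\kappa_n:=C_1b_n^{q-2}\to\infty .
\]
For $\beta\in[N-1,N)$ let
\[
\gamma(\beta):=\frac\beta2-\frac2{2-q}\Big(1-\frac\beta N\Big).
\]
Condition \eqref{eq:hyp} says exactly that $\gamma(N-1)<2/(p-2)$, where the right-hand side is $0$ if $p=\infty$. Fix $\beta\in(N-1,N)$ with $\gamma:=\gamma(\beta)<2/(p-2)$, and let $\theta$ be given by Lemma \ref{lem:peak}. Let $\eps\in(0,1)$ be a constant to be chosen, and set $\Omega_n=(\kappa_n/\eps)^{1/2}$. From now on $n$ is large, and we drop it from the notation.

\emph{Step 1: truncation.} Let $M=\delta$ if $p=\infty$. Otherwise let $M=c_0\kappa^{1/(p-2)}$, where $c_0>0$ is small and independent of $n$. In both cases $|V(s)|\le\kappa$ for $\delta\le|s|\le M$. Define
\[
\widetilde g(s):=g^M(s)-2\kappa s,
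\]
and let $\widetilde G$, $\widetilde V$, $\widetilde m$ be the associated functions. Then $\widetilde m=m+2\kappa$ for $0<|s|\le\delta$, and $\kappa\le\widetilde V\le3\kappa$ for $|s|\ge\delta$. In particular, $\widetilde g$ is admissible.

Let $0<a\le\delta$. By \eqref{eq:mono}, $\widetilde m(s)\le D\overline m(a)+3\kappa$ for $a\le|s|\le\delta$. The same bound holds for $|s|>\delta$, where $\widetilde m(s)$ is an average of $\widetilde m(\pm\delta)$ and of values in $[\kappa,3\kappa]$. Since $|\widetilde G|$ increases with $|s|$, it follows that
\begin{equation}\label{eq:Gt}
2|\widetilde G(s)|\le\big(D\overline m(a)+3\kappa\big)(s^2+a^2)\quad\text{for all }s\in\R,\ 0<a\le\delta .
\end{equation}

\emph{Step 2: a solution with $\omega$ comparable to $\Omega$.} Choose $a\in(0,\delta)$ with $\overline m(a)=\Omega^2$. Define $R$ by $a^2R^N=\rho^2$, and let $k=\lceil R\Omega\rceil$. For large $n$ we have $R\Omega\ge1$, so $k+1\le3R\Omega$. By Lemma \ref{lem:upper} and \eqref{eq:Gt}, the problem with nonlinearity $\widetilde g$ has a regular radial solution $(u,-\omega^2)$ with $u\in\cS$, $\cZ(u)=k$, and
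\[
\omega^2\le9C_N\Omega^2+(D+3)(1+|B_1|)\Omega^2 .
\]

To bound $\omega$ from below, we use Lemma \ref{lem:amp}. The sum of $(i+1)^{N-1}$ over the even $i\le k$ is at least $c_Nk^N$, and so is the sum over the odd $i\le k$. Hence there are $s^+>0>s^-$ among the values $s_i$ such that
\[
\widetilde m(s^\pm)\le\omega^2,\qquad(s^\pm)^2\le C_N'\rho^2(\omega/k)^N\le C_N'a^2(\omega/\Omega)^N .
\]
Either $C_N'(\omega/\Omega)^N\ge1$, or $|s^\pm|\le a$. In the second case, \eqref{eq:mono} gives $\omega^2\ge m(s^\pm)\ge m(\pm a)/D$ for both signs, and so $\omega^2\ge\Omega^2/D$. In either case,
\begin{equation}\label{eq:omega}
c_2\Omega\le\omega\le C_2\Omega,
\end{equation}
where $c_2$ and $C_2$ depend only on $N$ and $D$, and not on $\eps$.

\emph{Step 3: the truncation is not reached.} Fix $\eps$ so that $(D+3)\eps\le\theta c_2^2$. Then $(D+3)\kappa\le\theta\omega^2$, and \eqref{eq:Gt} with $a=b$ shows that $\widetilde G$ satisfies \eqref{eq:theta}. The number $b$ is a fixed multiple of $\Omega^{-2/(2-q)}$. Therefore Lemma \ref{lem:peak} and \eqref{eq:omega} give
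\[
|u|_\infty\le C\max\{b,\Omega^\gamma\},
\]
with $C$ independent of $n$. If $p=\infty$, then $\gamma<0$ and $|u|_\infty\to0$. If $p<\infty$, then $M$ is a fixed multiple of $\Omega^{2/(p-2)}$, and $|u|_\infty/M\to0$. In both cases $|u|_\infty\le M$ for large $n$. So $u$ solves \eqref{eq} with $\lambda=2\kappa-\omega^2\le-\omega^2/2\to-\infty$.
\end{proof}

Before concluding, we note that a solution $u\in\cC^2(\R^N)\setminus\{0\}$ of \eqref{eq} that vanishes at infinity satisfies $\lambda\le g(u)/u$ at a maximum point of $|u|$. By \eqref{eq:S}, for a sequence of such solutions,
\begin{equation}\label{eq:lam}
|u_n|_\infty\to0\quad\Longrightarrow\quad\lambda_n\to-\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:rad}]
If $q>q_N$, we take $p=\infty$. If \eqref{eq:mono} holds for some $D$, apply Lemma \ref{lem:nodes}. Otherwise, apply Lemma \ref{lem:flat} to $g$ or to $-g(-\,\cdot)$, and use \eqref{eq:lam}. In both cases $J(u_n)\to\infty$ by \eqref{eq:Poho}.
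\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $N=2$, then $q_N=0$, and Theorem \ref{th:rad} applies with $q=1$ and $p=\infty$.

Let $N\ge3$. Up to exchanging the half-lines, $|G(-s)|\le C|G(s)|$ for small $s>0$. Fix $q\in(q_N,2)$. If $\liminf_{s\to0^+}|G(s)|/s^q<\infty$, then Theorem \ref{th:rad} applies with $p=\infty$.

Otherwise, $|G(s)|\ge s^q$ for small $s>0$, so $\int_0^\delta|G(s)|^{-1/2}\,ds<\infty$. For large $n$, Lemma \ref{lem:small} gives a compactly supported regular solution $(v_n,\lambda_n)$ of \eqref{eq} with $|v_n|_2^2=\rho^2/n$, and $|v_n|_\infty\to0$. Let $u_n$ be a sum of $n$ translates of $v_n$ with disjoint supports. Since $g(0)=0$, the pair $(u_n,\lambda_n)$ is a regular solution of \eqref{eq}--\eqref{eq:mass}, and $|u_n|_\infty\to0$. By \eqref{eq:lam} and \eqref{eq:Poho}, $\lambda_n\to-\infty$ and $J(u_n)=nJ(v_n)\ge-\lambda_n\rho^2/2\to\infty$.
\end{proof}

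\begin{proof}[Proof of Corollary \ref{cor}]
For $q=1$, condition \eqref{eq:hyp} is $p<p_N$. So Theorem \ref{th:rad} gives the second statement. It also gives the first one if $V$ is bounded above on $\{|s|\ge\delta\}$.

In the remaining case we may assume $\limsup_{s\to+\infty}V(s)=\infty$. Fix a $0$-chain $\vp_0$ with $\vp_0\le\delta$. Choose $M>\delta$ with $V(M)\rho^2>2J(\vp_0)$, and then $\kappa>\max_{\delta\le|s|\le M}|V(s)|$. Proposition \ref{pr:trunc}, applied to the admissible function $g^M(s)-2\kappa s$, gives $u\ge0$ with $\omega^2\rho^2\le2J(\vp_0)+2\kappa\rho^2$. Thus $-\Delta u+\lambda u=g^M(u)$ with $\lambda=2\kappa-\omega^2>-V(M)$. If $\max u>M$, then $\Delta u=(\lambda+V(M))u>0$ at a maximum point, which is impossible. Hence $u\le M$, and $u$ solves \eqref{eq}.
\end{proof}

\section{Non-existence of radial solutions}\label{SecN}

\begin{proof}[Proof of Theorem \ref{th:nonex}]
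Let $(u,\lambda)$ be a radial solution in the stated class. We show that $\rho\le C$. Throughout, constants depend only on $N$, $p$, $q$, and we write $d=N-1\ge2$. The profile $u$ belongs to $\cC^2(0,\infty)$, and \eqref{eq:E} holds. As in Lemma \ref{lem:E}, $E\ge0$.

\emph{Step 1: a local Poho\v{z}aev identity.} Since $p>2^*$, we can fix $\sigma\in(N/p,(N-2)/2)$. The function $\Pi:=r^NE+\sigma r^duu'$ satisfies
\[
\Pi'=-r^d\Big[\Big(\frac{N-2}2-\sigma\Big)u'^2+\Big(\sigma-\frac Np\Big)|u|^p+\Big(\frac Nq-\sigma\Big)|u|^q+\Big(\frac N2-\sigma\Big)\lambda u^2\Big],
\]
and the four coefficients in parentheses are positive. Both $\Pi'$ and, by Hardy's inequality, $\Pi/r$ are integrable on $(0,\infty)$. So $\Pi$ tends to $0$ at $0$ and at $\infty$. Integrating over $(0,\infty)$ and using $u^2\le|u|^p+|u|^q$, we find $\lambda=-\omega^2$ with $\omega\ge c>0$. Integrating over $(0,r)$ and using Young's inequality, we find
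\begin{equation}\label{eq:Pi}
\Pi(r)+c\int_0^r|u|^pt^d\,dt\le C\omega^{2p/(p-2)}r^N .
\end{equation}

Set $A=\omega^{-2/(2-q)}$ and $M=\omega^{2/(p-2)}/A\ge c$, and write $u(r)=Av(\omega r)$. Then
\[
v''+\frac drv'+v-|v|^{q-2}v+M^{2-p}|v|^{p-2}v=0 .
\]
The rescaled energy
\[
e:=\frac12v'^2+\frac12v^2-\frac1q|v|^q+\frac{M^{2-p}}p|v|^p
\]
is non-negative and non-increasing, and $v^2+v'^2\le4e+C$. In these variables, \eqref{eq:Pi} becomes
\[
r^Ne+\sigma r^dvv'+cM^{2-p}\int_0^r|v|^pt^d\,dt\le CM^2r^N .
\]
Fix a constant $r_0\ge1$, large enough for this step and the next. Then $\sigma|vv'|/r\le(e+1)/2$ at $r=r_0$. Since $v^2\le M^2+M^{2-p}|v|^p$, we obtain
\begin{equation}\label{eq:core}
e(r_0)+\int_0^{r_0}v^2r^d\,dr\le CM^2 .
\end{equation}

\emph{Step 2: decay.} The function $Z:=r^de+\frac d2r^{d-1}vv'+\frac d4r^{d-2}v^2$ satisfies
\[
Z'=-dr^{d-1}\Big[\Big(\frac1q-\frac12\Big)|v|^q+\Big(\frac12-\frac1p\Big)M^{2-p}|v|^p\Big]+\frac{d(d-2)}4r^{d-3}v^2 .
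\]
For $r\ge r_0$ we have $|Z-r^de|\le\frac12r^de+C_0r^{d-1}$ with a constant $C_0$. Hence $Y:=Z+C_0r^{d-1}$ satisfies
\[
Y\ge\frac12r^de\ge0,\qquad Y(r_0)\le CM^2,\qquad Y'+cr^{d-1}|v|^q\le Cr^{-3}Y+Cr^{d-2}.
\]
Since $r^{-3}$ is integrable on $[r_0,\infty)$, Gronwall's lemma gives
\begin{equation}\label{eq:decay}
r^d\big(v(r)^2+v'(r)^2\big)\le C(M^2+r^d),\qquad\int_{r_0}^r|v|^qt^{d-1}\,dt\le C(M^2+r^{d-1})
\end{equation}
for all $r\ge r_0$.

\emph{Step 3: the size of the support.} Suppose that $v(R)\ne0$. Then $e>0$ on $(0,R]$. Indeed, if $e(r)=0$, then $e$ and $v'$ vanish on $[r,\infty)$, and so does $v$, being in $L^2$.

Since $2/q>1$ and $M^{2-p}\le C$, there is a constant $s_*>0$ such that $v'^2>|v|^q$ at the points of $(0,R]$ where $|v|\le s_*$. Therefore every subinterval of $(0,R]$ on which $|v|\le s_*$ has length at most
\[
\ell:=\int_{-s_*}^{s_*}|s|^{-q/2}\,ds<\infty .
\]
Assume that $R/2\ge\max\{r_0,M^{2/d},\ell+2\}$. By \eqref{eq:decay}, $|v'|\le C$ on $[R/2,R]$. So the integral of $|v|^q$ over any subinterval of $[R/2,R]$ of length $\ell+2$ is at least $c$. The second estimate in \eqref{eq:decay} then yields $cR^d\le C(M^2+R^{d-1})$. As $M\ge c$, we conclude in every case that $R\le CM^{2/d}$.

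Thus $v$ vanishes on $[CM^{2/d},\infty)$. From \eqref{eq:core} and \eqref{eq:decay} we get $|v|_2^2\le CM^{2N/d}$. Consequently,
\[
\rho^2=A^2\omega^{-N}|v|_2^2\le C\omega^{\xi},\qquad\xi:=\frac4{N-1}\Big(\frac1{2-q}+\frac N{p-2}-\frac{N(N-1)}4\Big).
\]
Since \eqref{eq:hyp} fails, $\xi\le0$. As $\omega\ge c$, it follows that $\rho\le C$.
\end{proof}

\end{document}
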